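\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Bethe sums and flat connections on $S^3/\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
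\maketitle

\section{Introduction}

In this paper we prove that two formulae for the partition function of a three-dimensional $\mathcal N=2$ gauge theory on $S^3/\Gamma$ agree. Here $\Gamma$ is any non-abelian finite subgroup of $SU(2)$, so that the Poincar\'e sphere is included. The identity has the form
\[
\sum_{\text{Bethe roots }u}\frac{\mathcal G(u)}{\mathcal H(u)}
=\sum_{\rho:\,\Gamma\to G}\frac1{|W_\rho|}\int\V_\rho(\sigma)\,\Phi_\rho(\sigma)\,d\sigma .
\]
The left-hand side is the finite sum proposed by Closset, Kim and Willett \cite{CKW} for Seifert manifolds, with $\mathcal G$ their fibering operator and $\mathcal H$ the handle-gluing operator. The right-hand side is what localization on the Coulomb branch predicts. It runs over all flat connections with gauge group $G$, and each term is an integral of classical and one-loop factors over a Cartan subalgebra of the centralizer of $\rho$.

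The two descriptions are compared in \cite{CKW} for lens spaces, where all flat connections are abelian and the integrals are well known, see \cite{AFS}. Even there the relative signs of the terms are delicate. They were fixed by requiring factorization or duality \cite{IMY,Wil}. The quotients by non-abelian groups are listed as unexplored in \cite{LT}, and we know of no earlier comparison for them in a theory with matter.

Without matter, the Bethe sum is essentially the Reshetikhin--Turaev invariant \cite{HT}. For $SU(2)$, Lawrence and Rozansky \cite{LR} wrote this invariant as an integral plus residues, the residues belonging to the irreducible connections. Mari\~no \cite{M} found the integrals for abelian connections in higher rank and left the residue terms aside. See also \cite{BEW}, and \cite{BW} for a path integral treatment.

Our result, Theorem \ref{main}, gives every term, with its phase. It holds for all products of simply connected and unitary groups, and for matter in any representation, under one hypothesis: the effective Chern--Simons level is nonnegative in every direction, see \eqref{pos}. This covers, at generic masses, SQCD at levels $k\geq0$, the $\mathcal N=4$ gauge theories of cotangent type with locally faithful matter, and $\mathcal N=3$ theories with positive levels. Levels of mixed signs, as in the ABJM theory, are not covered. The theorem is an identity between finite-dimensional expressions, and no path integral enters the proof.

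The main tool is a Poisson summation formula, Theorem \ref{poisson}, in which a sum over regular weights is dual to a sum over Yang--Mills connections on the orbifold $S^2/\Gamma$. Decompositions of this kind go back to Witten \cite{W} and were established in various settings in \cite{P,Wo,BV,L}. We need each term in closed form, including the singular ones, and we obtain this by a direct induction on the rank. Matter is handled by a change of variables that makes the Bethe equations linear, a device used in two dimensions in \cite{W,TW}.

Section \ref{sbethe} introduces the Bethe sum. In Section \ref{sflat} we attach an integral to each flat connection, state the theorem and give examples. Section \ref{sconf} contains a local cancellation property, from which the theorem is deduced in Section \ref{sproof}. The summation formula and the cancellation property are proved in Section \ref{spoisson}.

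\section{Fibering operators and Bethe equations}\label{sbethe}

\subsection{Notation}
The group $\Gamma$ has generators $\gamma_1,\gamma_2,\gamma_3$ and relations
\[
\gamma_1^{r_1}=\gamma_2^{r_2}=\gamma_3^{r_3}=\gamma_1\gamma_2\gamma_3 ,
\]
where $(r_1,r_2,r_3)$ is $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The common value is $-1\in SU(2)$, and $\gamma_j$ has eigenvalues $e^{\pm\pi i/r_j}$. We set
\[
\kappa=\frac1{r_1}+\frac1{r_2}+\frac1{r_3}-1=\frac4{|\Gamma|},\qquad \bar\Gamma=\Gamma/\{\pm1\}.
\]

Let $G$ be a compact connected Lie group with torsion-free fundamental group. The centralizer of every element of $G$ is then connected. Let $T$ be a maximal torus, $\ft$ its Lie algebra and $W$ the Weyl group. We write $\e$ for the exponential map of any Lie group, and $\e(w)=e^{2\pi iw}$ for $w\in\C$. Weights are real linear forms: on a vector of weight $\mu$, we let $x\in\ft$ act by $\mu(x)$, and $\e(x)$ acts by $\e(\mu(x))$. Let $\Lambda\subset\ft$ be the kernel of $\e$, $Q$ the coroot lattice, $\varrho$ the half-sum of the positive roots, and
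\[
D(u)=\prod_{\alpha>0}2\sin\pi\alpha(u).
\]
For a connected subgroup $H\supset T$, the corresponding objects carry a subscript $H$. Its root system is $R_H$, and $N_H$ is the number of its positive roots.

A theory is given by the following data.
\begin{enumerate}
\item[I.] The level: a $W$-invariant symmetric bilinear form $K$ on $\ft$, integral on $\Lambda$, with $K(\alpha^\vee,\alpha^\vee)$ even for all roots $\alpha$.
\item[II.] The matter: a unitary representation $\bigoplus_aV_a$ of $G$, and a complex mass $\nu_a$ for each summand. The $R$-charge is $2\re\nu_a$.
\item[III.] The Fayet--Iliopoulos parameter: a real $W$-invariant linear form $\zeta$.
\end{enumerate}
Sums and products over $\mu$ run over the weights of $\bigoplus V_a$ with multiplicity, and $\nu_\mu$ is the mass of the summand containing $\mu$. With $t_+=\max(t,0)$, we assume throughout that
\begin{equation}\label{pos}
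K\text{ is positive definite,}\qquad K(x,x)\geq\sum_\mu\mu(x)_+^2\quad\text{for all }x\in\ft .
\end{equation}
The level in the parity-symmetric convention is $k=K-\frac12\sum\mu^2$. For self-dual matter the inequality just says $k\geq0$. We use $K$ as inner product, $|x|^2=K(x,x)$, and extend it invariantly to the Lie algebra of $G$.

\subsection{The abelian integrand}
Let $\im w>0$ and $w-r_jw_j\in\Z$ for $j=1,2,3$. Define $\psi(w;w_j)$ by
\begin{align*}
\log\psi={}&\frac{\kappa}{2\pi i}\Li_2(\e(w))+(w_1+w_2+w_3-w-1)\log(1-\e(w))\\
&+\sum_{j=1}^3\sum_{l=1}^{r_j-1}\frac l{r_j}\log\bigl(1-\e(w_j+l/r_j)\bigr).
\end{align*}
When the integers $w-r_jw_j$ are fixed, we have
\begin{equation}\label{dlog}
\frac1{2\pi i}\frac{d\log\psi}{dw}=\Bigl(1+w-\sum_jw_j\Bigr)\frac{\e(w)}{1-\e(w)}
-\sum_{j,l}\frac l{r_j^2}\,\frac{\e(w_j+l/r_j)}{1-\e(w_j+l/r_j)} .
\end{equation}
Hence $\psi$ is meromorphic in $w\in\C$. Its zeros and poles lie at the integers, and the order of the pole at $w\in\Z$ is $1+w-\sum\lceil w_j\rceil$.

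\begin{definition}
An \emph{abelian point} is a tuple $(u,v)=(u,v_1,v_2,v_3)\in\ft_\C^4$ such that $n_j=u-r_jv_j\in\Lambda$. On abelian points we define
\begin{gather*}
\V(u,v)=\frac{D(v_1)D(v_2)D(v_3)}{D(u)},\\
S(u,v)=K(u,u)+\sum_j\bigl(K(n_j,n_j)-r_jK(v_j,v_j)\bigr),\\
\Phi(u,v)=e^{\pi iS(u,v)}\,\e\bigl(\zeta(u-v_1-v_2-v_3)\bigr)
\prod_\mu\psi\bigl(\mu(u)+\nu_\mu;\ \mu(v_j)+\nu_\mu/r_j\bigr).
\end{gather*}
\end{definition}

The twisted superpotential is
\[
\W(u)=\tfrac12K(u,u)+(2\pi i)^{-2}\sum_\mu\Li_2\bigl(\e(\mu(u)+\nu_\mu)\bigr).
\]
For $\lambda\in\Lambda$ we put $\Pi_\lambda=\e(\partial_\lambda\W+\zeta(\lambda)+\varrho(\lambda))$, that is,
\[
\Pi_\lambda(u)=\e\bigl(K(u,\lambda)+\zeta(\lambda)+\varrho(\lambda)\bigr)\prod_\mu\bigl(1-\e(\mu(u)+\nu_\mu)\bigr)^{-\mu(\lambda)} .
\]

\begin{lemma}\label{sym}
\begin{enumerate}
\item[(i)] $\V$ and $\Phi$ are invariant under $W$, and under $(u,v_j)\mapsto(u+\lambda_1+\lambda_2+\lambda_3,\,v_j+\lambda_j)$ for $\lambda_j\in\Lambda$.
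\item[(ii)] Adding $\lambda\in\Lambda$ to one $v_j$ multiplies $\V\Phi$ by $\Pi_\lambda(u)^{-1}$.
\item[(iii)] If $\alpha(u)\in\Z$, then $\Phi$ does not change when one $v_j$ is reflected in $\alpha$ or translated by $\alpha^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that all $\im(\mu(u)+\nu_\mu)$ are positive. Invariance under $W$ is clear. Adding $\lambda$ to $u$ and $v_1$ leaves the factors $\psi$ unchanged. Modulo $2$, it changes $S$ by $((1-r_1)+(1-r_1)^2)K(\lambda,\lambda)$, which is even. Adding $\lambda$ to $v_j$ alone changes $S$ by $-2K(u,\lambda)$ modulo $2$. Since $D(v+\lambda)=\e(\varrho(\lambda))D(v)$, we get (i) and (ii).

Collect the factors that contain $v_j$ or $n_j$. This gives
\[
\Phi=\Phi_0(u)\,\Phi_1(u,v_1)\Phi_2(u,v_2)\Phi_3(u,v_3),
\]
with $W$-invariant factors. For $q\in Q$, the number $K(q,q)$ is even, and
\begin{equation}\label{factors}
\begin{gathered}
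\Phi_0(u+q)=\Pi_q(u)\Phi_0(u),\qquad \Phi_j(u+q,v_j)=\Phi_j(u,v_j),\\
\Phi_j(u,v_j+q)=\Pi_q(u)^{-1}\Phi_j(u,v_j).
\end{gathered}
\end{equation}
Let $\alpha(u)\in\Z$. The reflection $s_\alpha$ fixes $u$ modulo $Q$, so $\Phi_j(u,s_\alpha v_j)=\Phi_j(s_\alpha u,v_j)=\Phi_j(u,v_j)$. For the same reason the dilogarithms do not contribute to $\partial_{\alpha^\vee}\W(u)$. This derivative is therefore $\alpha(u)K(\alpha^\vee,\alpha^\vee)/2\in\Z$, and $\Pi_{\alpha^\vee}(u)=1$.
\end{proof}

\subsection{The Bethe sum}
A \emph{Bethe root} is a point $u\in\ft_\C/\Lambda$ with $D(u)\neq0$ and all $\e(\mu(u)+\nu_\mu)\neq1$, such that
\begin{equation}\label{bae}
\Pi_\lambda(u)=1,\qquad\lambda\in\Lambda .
\end{equation}
It is \emph{nondegenerate} if $\det\W''(u)\neq0$, the Hessian being taken in a basis of $\Lambda$. Let $\varphi$ be a character of $G$, regarded as a function of $u$. We set
\begin{equation}\label{Z}
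Z=\frac1{|W|}\sum_{u}\frac{\varphi(u)}{\det\W''(u)}
\sum_{n_j\in\Lambda/r_j\Lambda}(\V\Phi)\Bigl(u,\frac{u-n_1}{r_1},\frac{u-n_2}{r_2},\frac{u-n_3}{r_3}\Bigr),
\end{equation}
where $u$ runs over the Bethe roots. The terms are well defined by Lemma \ref{sym}.

Up to a factor independent of $u$, this is the formula of \cite{CKW} for the Seifert manifold $S^3/\Gamma=[-1;0;(r_1,1),(r_2,1),(r_3,1)]$ with trivial $R$-symmetry bundle. The character $\varphi$ is a Wilson line along a generic fiber. We take \eqref{Z} as the definition of $Z$.

\section{Integrals attached to flat connections}\label{sflat}

\subsection{Abelian points of a flat connection}
There are finitely many conjugacy classes of homomorphisms $\rho:\Gamma\to G$. Let $Z_\rho$ be the centralizer of $\rho$. Let $A$ be a maximal torus of $Z_\rho$, with Lie algebra $\fa=\fa_\rho$. We set $W_\rho=N_{Z_\rho}(A)/A$, and normalize $d\sigma$ on $\fa$ so that $A$ has volume one.

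The common centralizer $L$ of $\rho(-1)$ and $A$ is connected and contains $\rho(\Gamma)$. Its center has Lie algebra $\fa$. After conjugation we may assume $T\subset L$. Then $\ft=\fa\oplus\fs$ is an orthogonal sum, where $\fs$ is spanned by the coroots of $L$.

Lift the $\rho(\gamma_j)$ to the universal cover $\tilde L$. The lifts are conjugate to elements $\e(v_j^0)$ with $v_j^0\in\ft$. Their product is central, hence equal to $\e(u^0)$ for some $u^0\in\ft$. We call $(u^0,v^0)$ an \emph{abelian point of $\rho$}. It satisfies
\[
v_1^0+v_2^0+v_3^0-u^0\in\fs .
\]
It is unique up to the operations of Lemma \ref{sym}(i) and the action of $W_L\ltimes Q_L$ on each $v_j^0$ separately.

\subsection{The integrands}
For real $(u,v)$ and a root $\alpha$ with $\alpha(u)\in\Z$, put
\[
\chi_\alpha=1+\alpha(u)-\sum_j\lceil\alpha(v_j)\rceil .
\]
Let $H\supset T$ be connected, with all its roots integral at $u$. For $x\in\ft$, let $\Delta_x(z)$ be the product of those positive roots of $H$ that are integral at $x$, with the sign that makes $D_H(x+z)/\Delta_x(z)$ positive at $z=0$. Then
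\begin{equation}\label{sign}
\prod_{\alpha\in R_H}\alpha^{\chi_\alpha}=(-1)^{N_H}\frac{\Delta_{v_1}\Delta_{v_2}\Delta_{v_3}}{\Delta_u}.
\end{equation}
Indeed, $\chi_\alpha+\chi_{-\alpha}+1$ is the number of $j$ with $\alpha(v_j)\in\Z$, so the two sides agree up to sign. For small $z$ in the positive chamber and $\alpha>0$, the sign of $\sin\pi\alpha(x+z)$ is $(-1)^{\lfloor\alpha(x)\rfloor}$. Since $\chi_{-\alpha}=1-\alpha(u)+\sum\lfloor\alpha(v_j)\rfloor$, the signs agree too.

It follows that
\begin{equation}\label{g}
\V(u+z,v_j+z/r_j)=(-1)^{N_H}\,\frac{\prod_jg_j(v_j,z)}{g_0(z)}\prod_{\alpha\in R_H}\alpha(z)^{\chi_\alpha},
\end{equation}
where $g_j(x,z)=D(x+z/r_j)/\Delta_x(z)$ and $g_0(z)=D(u+z)/\Delta_u(z)$ are entire in $z$. Both $D$ and $D_H$ are anti-invariant under $W_H\ltimes Q_H$. Hence $g_0$ is $W_H$-invariant, and
\begin{equation}\label{ginv}
g_j(wx+q,wz)=g_j(x,z),\qquad w\in W_H,\ q\in Q_H .
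\end{equation}

\begin{definition}
Let $(u^0,v^0)$ be an abelian point of $\rho$. For $\sigma\in\fa_\C$ we set
\begin{align*}
\Phi_\rho(\sigma)&=\Phi(u^0+\sigma,v_j^0+\sigma/r_j),\\
\V_\rho(\sigma)&=(-2\pi i)^{\dim\fs}\;
\frac{\V(u^0+z,v_j^0+z/r_j)}{\prod_{\alpha\in R_L}\alpha(z)^{\chi_\alpha}}\bigg|_{z=\sigma}.
\end{align*}
\end{definition}

These meromorphic functions do not depend on the choices. This follows from Lemma \ref{sym}, and from \eqref{g} and \eqref{ginv} with $H=L$.

They are the expected classical and one-loop factors. Let $c_j=\rho(\gamma_j)\e(\sigma/r_j)$ and $h=\rho(-1)\e(\sigma)$. Then $\V_\rho^2$ is a constant multiple of
\[
\frac{\prod_j\det'(1-\Ad c_j)}{\det'(1-\Ad h)},
\]
where the prime omits eigenvalues that vanish identically in $\sigma$. This is the form of the Reidemeister torsion of a Seifert manifold, cf.\ \cite{F}. Next, let $V_{a,\xi}$ be the weight spaces of $\fa$ in $V_a$. They are representations of $\Gamma$. Elements of $\fs$ are orthogonal to $\fa$ and traceless on every $L$-module, so
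\begin{equation}\label{Phirho}
\Phi_\rho(\sigma)=e^{\pi iS(u^0,v^0)}\,e^{-\pi i\kappa K(\sigma,\sigma)}\,\e(-\kappa\zeta(\sigma))
\prod_{a,\xi}\Psi_{V_{a,\xi}}(\xi(\sigma)+\nu_a).
\end{equation}
Here $\log\Psi_V(w)$ is the trace over $V$ of the expression for $\log\psi$, in which $\e(w)$, $\e(w_j)$ and $\sum w_j-w$ are replaced by $\rho(-1)\e(w)$, $\rho(\gamma_j)\e(w/r_j)$ and $\kappa w$. The first factor in \eqref{Phirho} plays the role of the Chern--Simons invariant of $\rho$, cf.\ \cite{N}.

\begin{lemma}\label{chiral}
The function $\Psi_V$ has the zeros and poles of the formal product
\[
\prod_{k\geq0}\Bigl(\frac{k+2-2w}{k+2w}\Bigr)^{\dim(V\otimes S^k\C^2)^\Gamma}.
\]
For $\im w\geq1$ we have $|\log\Psi_V(w)|\leq C|w|e^{-c\im w}$. If $\im w\geq1$ or $\re w\geq1$, then
\[
\log|\Psi_V(w)|\leq2\pi\kappa\dim V\,\re w\,(-\im w)_++C(1+|w|).
\]
\end{lemma}

\begin{proof}
We may assume that $-1$ acts on $V$ by a scalar. Zeros and poles occur only at $w=-k/2$, where $k\in\Z$ and this scalar is $(-1)^k$. Write the eigenvalues of $\rho(\gamma_j)\e(-k/2r_j)$ as $\e(-\theta)$ with $0\leq\theta<1$. By \eqref{dlog}, the order of the pole is $(1+\kappa k/2)\dim V$ minus the sum of all these $\theta$, for $j=1,2,3$. By the Riemann--Roch theorem on $\mathbb P^1/\bar\Gamma$, this is the $\Gamma$-invariant Euler characteristic of $V^*\otimes\mathcal O(k)$ on $\mathbb P^1$. The first claim follows, since $H^0(\mathcal O(k))$ and $H^1(\mathcal O(-k-2))$ are both the self-dual module $S^k\C^2$.

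The first estimate is immediate from the definition. To obtain the second, integrate \eqref{dlog} downwards along the lines $\re w\in\frac14+\frac12\Z$. In the lower half-plane, away from the poles, the logarithmic derivative is $2\pi i\kappa w\dim V+O(1+|w|e^{-c|\im w|})$. This proves the estimate on these lines. It extends to $|\im w|\geq1$ by horizontal integration, and to the remaining rectangles by the maximum principle.
\end{proof}

Thus $\Psi_V$ regularizes the product over the $\Gamma$-invariant modes of a chiral multiplet on $S^3$, as in \cite{AFS}.

\subsection{The main theorem}
Fix $0<\vartheta<\pi/2$. We integrate over $\sigma=e^{-i\vartheta}x$, $x\in\fa_\rho$. The usual Coulomb branch contour is the limiting case $\vartheta=\pi/2$.

\begin{thm}\label{main}
Assume \eqref{pos}.
\begin{enumerate}
\item[(i)] Let $m$ be large enough, and let $0<\re\nu_a<1$ and $m<\im\nu_a<2m$ for all $a$. Then the Bethe roots are finite in number and nondegenerate, and
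\begin{equation}\label{id}
Z=\sum_{\rho\in\operatorname{Hom}(\Gamma,G)/G}\frac1{|W_\rho|}
\int_{e^{-i\vartheta}\fa_\rho}\varphi(u^0+\sigma)\,\V_\rho(\sigma)\,\Phi_\rho(\sigma)\,d\sigma ,
\end{equation}
with absolutely convergent integrals.
\item[(ii)] For generic complex masses, the Bethe roots are finite in number and nondegenerate, and $Z$ is the analytic continuation of the right-hand side of \eqref{id}.
\item[(iii)] If the inequality in \eqref{pos} is strict for $x\neq0$, then the integrals converge whenever all $\im(e^{i\vartheta}\nu_a)$ are positive, and \eqref{id} holds for generic masses in this domain.
\end{enumerate}
\end{thm}

\subsection{Examples}
{\ }

\noindent 1. Let $G=U(N)$. Then $\rho=\bigoplus\rho_i^{\oplus N_i}$, where the irreducible representations $\rho_i$ are labeled by the nodes of the affine Dynkin diagram of $\Gamma$. The integral has dimension $\sum N_i$, and $|W_\rho|=\prod N_i!$.

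\medskip
\noindent 2. Let $G=SU(2)$ and $(r_j)=(2,3,5)$. Take no matter, $\varphi=1$ and $K(\alpha^\vee,\alpha^\vee)=2k$. Besides the trivial connection there are two irreducible ones. In units of $\alpha^\vee$, their abelian points are $u^0=\frac12$, $v^0=(\frac14,\frac16,\frac l{10})$, with $l=1,3$. Here $\chi_\alpha=-1$, $\chi_{-\alpha}=0$ and $|W_\rho|=2$. The theorem gives
\begin{align*}
Z={}&\int_{e^{-i\vartheta}\R}\frac{\sin(2\pi x/3)\sin(2\pi x/5)}{\cos\pi x}\,\e\Bigl(-\frac{kx^2}{30}\Bigr)dx\\
&+2i\sqrt3\,\Bigl(\sin\frac\pi5\;\e\Bigl(-\frac k{120}\Bigr)+\sin\frac{3\pi}5\;\e\Bigl(-\frac{49k}{120}\Bigr)\Bigr),
\end{align*}
which is the formula of \cite{LR} for the Poincar\'e sphere, in our normalization.

\section{Configurations and their cancellation}\label{sconf}

In this section $H$ is any compact connected Lie group, with an invariant inner product on its Lie algebra $\fh$.

\subsection{Configurations}
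\begin{definition}
A \emph{configuration} is a tuple $P=(c_1,c_2,c_3,\beta)\in H^3\times\fh$ such that
\[
\Ad c_j^{r_j}=1,\qquad\Ad(c_j)\beta=\beta,\qquad c_1c_2c_3=\e(\beta).
\]
\end{definition}

Let $Z_P$ be the stabilizer of $P$ under conjugation. We define $\fa=\fa_P$, $W_P$ and the measure $dy$ on $\fa$ from $Z_P$, as we did for $Z_\rho$. Note that $\beta\in\fa$.

Write $\Ad c_j=\e(-\theta_j)$, where $\theta_j$ has eigenvalues in $[0,1)$. For a subspace $V\subset\fh_\C$ stable under $\beta$ and the $c_j$, put
\[
\chi(V)=\tr_V(1-\beta-\theta_1-\theta_2-\theta_3).
\]
Taking determinants in $c_1c_2c_3=\e(\beta)$ shows that this is an integer. Moreover
\begin{equation}\label{chisum}
\chi(V)+\chi(\bar V)=\sum_j\dim V^{c_j}-\dim V .
\end{equation}
If $\beta$ acts by zero on $V$, then $V$ is a representation of $\bar\Gamma$, and
\begin{equation}\label{rigid}
\chi(V)+\chi(\bar V)=2\dim V^{\bar\Gamma}.
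\end{equation}
Indeed, $\bar\Gamma$ has three singular orbits on $S^2$, with $|\bar\Gamma|+2$ points in all, and each nontrivial rotation fixes two of them. The permutation module is thus the regular module plus two trivial ones, and \eqref{rigid} follows by Frobenius reciprocity.

Let $\fh_\xi$ be the weight spaces of $\fa$ in $\fh_\C$. We define
\[
\Eu_P(y)=\prod_{\xi\neq0}\xi(y)^{\chi(\fh_\xi)},\qquad y\in\fa .
\]
By \eqref{rigid}, this function has a pole along $\xi=0$ only if $\xi(\beta)\neq0$. The boundary value $\Eu_P(y-i0\beta)$ is therefore defined. The $\bar\Gamma$-invariants in the centralizer $\fl$ of $\fa$ form the space $\fa$, so
\begin{equation}\label{chil}
\chi(\fl_\C)=\dim\fa,\qquad\chi=0\ \text{ on each simple factor of }\fl_\C .
\end{equation}
For a Schwartz function $F$ on $\fa$ we set
\[
\Theta_P(F)=\frac{(-2\pi i)^{-\dim\fa}}{|W_P|}\int_\fa F(y)\Eu_P(y-i0\beta)\,\e(-(y,\beta))\,dy .
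\]

\begin{lemma}\label{decay}
For each $k$, $|\Theta_P(F)|$ is at most $(1+|\beta|)^{-k}$ times a Schwartz seminorm of $F$, uniformly in $P$. It vanishes if the Fourier transform $\hat F$ is supported in $|x|<|\beta|$. If $H$ is semisimple, the number of conjugacy classes of configurations with $|\beta|\leq b$ grows at most polynomially in $b$.
\end{lemma}

\begin{proof}
Write $\Eu_P=g/(\xi_1\cdots\xi_p)$, with $g$ a polynomial and $\xi_i(\beta)>0$. Up to conjugation, only finitely many such fractions occur. The integral is a constant times
\[
\int_{t_i\geq0}\widehat{gF}\Bigl(\beta+\sum t_i\xi_i\Bigr)\,dt .
\]
We have $|\beta+\sum t_i\xi_i|^2\geq|\beta|^2+|\sum t_i\xi_i|^2$. Also $|\sum t_i\xi_i|\geq c\sum t_i$, since the $\xi_i$ lie in an open half-space. This gives the first two claims.

For the last one, $\gamma_j\mapsto c_j\e(-\beta/\kappa r_j)$ defines a homomorphism from $\Gamma$ to the adjoint group of $H$. It sends $-1$ to $\e(-\beta/\kappa)$. There are finitely many such homomorphisms up to conjugacy, and for each of them $\beta$ can be conjugated into a lattice.
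\end{proof}

\subsection{Descent}\label{descent}
We shall localize sums with weights $1/|W_P|$ or $1/|W_\rho|$ by the following observation. Each adjoint orbit of $Z_P$ meets $\fa$ in one $W_P$-orbit. The stabilizer of $y_1\in\fa$ in $W_P$ is the group $W_{(P,y_1)}$ formed from the stabilizer of the pair. Suppose that an invariant integrand is supported near a discrete set of orbits. Then the weighted sum of its integrals over classes of $P$ is the sum, over classes of pairs $(P,y_1)$, of the integrals near $y_1$, with weights $1/|W_{(P,y_1)}|$. The same holds for $\rho$.

\subsection{The cancellation property}
A \emph{lift} of $P$ is a triple of preimages $\tilde c_j$ in the universal cover $\tilde H$ such that $\tilde c_1\tilde c_2\tilde c_3=\e(\beta)$ holds in $\tilde H$. Two configurations have the same \emph{type} if they have lifts in the same triple of conjugacy classes $(C_1,C_2,C_3)$ of $\tilde H$.

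A pair $(c,y)$ with $c\in C_j$ and $\Ad(c)y=y$ is conjugate to a pair $(\e(x),y')$ with $x,y'$ in a fixed Cartan subalgebra. By an \emph{invariant function} $f_j(c,y)$ we mean a conjugation invariant function of such pairs that is smooth in $y'$. Equivalently, it is a function of $(x,y')$ with the symmetry \eqref{ginv}.

A conjugation invariant family of functions $F_P$ on $\fa_P$ is \emph{admissible} if, for each triple of classes, there are invariant functions $f_j$ such that
\[
F_P(y)=f_1(\tilde c_1,y)f_2(\tilde c_2,y)f_3(\tilde c_3,y)
\]
for all lifts in these classes. Products of admissible families are admissible.

\begin{proposition}\label{cancel}
Let $H$ be non-abelian. There is a neighborhood of $0\in\fh$, depending only on $H$ and the inner product, with the following property. If $F$ is admissible and $\phi$ is a smooth invariant function supported in this neighborhood, then
\[
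\sum_P\Theta_P(\phi F_P)=0,
\]
where $P$ runs over the conjugacy classes of configurations of any one type.
\end{proposition}

The proof is given in Section \ref{spoisson}.

\section{Proof of Theorem \ref{main}}\label{sproof}

Until the last subsection the masses are as in part (i). Positive constants $c$ and $C$ do not depend on $m$. Choose $C_1$ with $|\mu(x)|\leq C_1|x|$ for all $\mu$. For $M>0$ we have $(\mu(x)-M)_+\leq(1-M/C_1|x|)_+\,\mu(x)_+$. So \eqref{pos} gives
\begin{equation}\label{key}
|x|^2-\sum_\mu\mu(x)(\mu(x)-M)_+\geq\min(|x|^2,\,M|x|/C_1).
\end{equation}

\subsection{The Bethe roots}
As in completeness proofs for the Bethe ansatz, e.g.\ \cite{FTV}, we locate the roots in an asymptotic regime. Let $u$ be a root and $x=-2\pi\im u$. Take $\log|\cdot|$ in \eqref{bae}, extend linearly in $\lambda$ and put $\lambda=x$. We obtain
\begin{align*}
|x|^2&=\sum_\mu\mu(x)\log|1-\e(\mu(u)+\nu_\mu)|\\
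&\leq\sum_\mu\mu(x)(\mu(x)-\pi m)_++Ce^{-\pi m}|x| .
\end{align*}
By \eqref{key}, $|x|\leq Ce^{-\pi m}$ for large $m$.

Define $s(u)$ by $K(s(u),\cdot)=d\W(u)$. On the tube $|\im u|<3$, the function $s(u)-u$ and its derivative are $O(e^{-2\pi m})$. Hence $s$ is biholomorphic onto its image. It commutes with $W\ltimes\Lambda$, so it preserves each reflection hyperplane $\alpha(u)=k$, $k\in\Z$. The Bethe roots thus correspond to the points $s\in\ft/\Lambda$ with
\begin{equation}\label{linear}
D(s)\neq0,\qquad K(s,\cdot)+\zeta+\varrho\in\Lambda^* .
\end{equation}
They are finite in number and nondegenerate.

\subsection{Moving the contours}
Apply \eqref{g} at an abelian point of $\rho$, with $H$ the centralizer of $\rho(-1)$. Together with \eqref{rigid}, it shows that $\V_\rho$ is regular at $\sigma=0$; see \eqref{Vloc} below. The poles of $\V_\rho$ therefore lie on hyperplanes $\alpha(\sigma)\in\frac12\Z\setminus\{0\}$.

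Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Consider the contours $\sigma=(1-it)x$, $x\in\fa$, where $t=t(x)$ interpolates linearly between $\tan\vartheta$ and $1/\langle x\rangle$. They avoid the poles of $\V_\rho$, and by Lemma \ref{chiral} those of $\Phi_\rho$. Group the factors of $\V_\rho$ according to the line spanned by $\alpha|_\fa$. Each group is a periodic function of one variable that is regular at zero. Thus $\V_\rho$, $\varphi$ and the factor containing $\zeta$ are bounded by $Ct^{-C}e^{Ct|x|}$. The Gaussian in \eqref{Phirho} has modulus $e^{-2\pi\kappa t|x|^2}$.

If $t|x|\leq m/2C_1$, the arguments of the functions $\Psi$ have imaginary part at least $m/2$. Their logarithms are then $O((|x|+m)e^{-cm})$, and the Gaussian dominates, since $t\geq c/\langle x\rangle$. If $t|x|\geq m/2C_1$, we use the last estimate of Lemma \ref{chiral}, and \eqref{key} for the vector $tx$. They bound the logarithm of the modulus of the integrand by $(C-cm)|x|$. For large $m$ the integrand therefore decays exponentially, uniformly on these contours. So the integral in \eqref{id} converges, and it may be taken over $\sigma=x-ix/\langle x\rangle$.

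The space $u^0+\fa_\C$ is an intersection of reflection hyperplanes, so it is preserved by $s$. We use
\[
\tau=s(u^0+\sigma)-u^0
\]
as a new coordinate, and let $\omega_\rho(\tau)$ be the form $\V_\rho\Phi_\rho\,d\sigma$ in this coordinate. The contour may be replaced by $\tau=x-ix/\langle x\rangle$. To see this, interpolate linearly between $s$ and the identity. All the intermediate maps are bi-Lipschitz, preserve the reflection hyperplanes, and move points by $O(e^{-2\pi m})$. So no pole is crossed, and the exponential decay persists.

Let $\Lambda_\rho=r_1r_2r_3(\Lambda\cap\fa)$. By Lemma \ref{sym}, translation by $\lambda\in\Lambda_\rho$ multiplies $\omega_\rho$ by $\e(-\kappa K(\tau,\lambda))$ and a constant of modulus one. Choose $\eta\in C_c^\infty(\fa)$ whose $\Lambda_\rho$-translates sum to one. For a smooth $W$-invariant function $\phi$ on $\ft/\Lambda$ put
\[
I_\rho(\phi)=\sum_{\lambda\in\Lambda_\rho}\int_\fa\eta(x-\lambda)\,\phi(u^0+x)\,\omega_\rho(x-i0x).
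\]
The local description of $\omega_\rho$ in Lemma \ref{local} below, together with Lemma \ref{decay}, shows that the terms decrease faster than any power of $|\lambda|$.

For $\phi=\varphi\circ s^{-1}$, the sum $I_\rho(\phi)$ is the integral in \eqref{id}. Indeed, insert the factor $e^{-\delta K(\tau,\tau)}$ in both expressions. For $\delta>0$ they agree by Cauchy's theorem, applied to the contours $\tau=x-i\epsilon x/\langle x\rangle$ with $\epsilon\to0$. We may let $\delta\to0$ on the contour because of the exponential decay. We may do so in the sum because each derivative of $e^{-\delta|x|^2}$ is bounded uniformly for $\delta\leq1$.

It remains to compute the invariant distribution
\[
I=\sum_\rho I_\rho/|W_\rho|
\]
on $\ft/\Lambda$. This is a local problem.

\subsection{The local form of the integrand}
Fix $u^1\in\ft$. Let $h=\e(u^1)$, and let $H$ be the centralizer of $h$. By \ref{descent}, the distribution $I$ near $u^1$ is a sum over $H$-conjugacy classes of pairs $(\rho,\sigma_1)$, where $\sigma_1$ centralizes $\rho$ and $\rho(-1)\e(\sigma_1)=h$. Put
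\[
c_j=\rho(\gamma_j)\e(\sigma_1/r_j),\qquad\beta=\kappa\sigma_1 .
\]
Then $c_j^{r_j}=h$ and $c_1c_2c_3=h\,\e(\beta)$. Conversely, any solution of these equations in $H$, with $\beta$ fixed by the $c_j$, comes from a unique pair. So the pairs correspond to configurations $P=(c_1,c_2,c_3h^{-1},\beta)$ in $H$, with the same stabilizers. The configurations obtained form a union of types.

\begin{lemma}\label{local}
There is an admissible family $F_P$, defined in a fixed neighborhood of $y=0$, such that
\[
\omega_\rho(\sigma_1+y)=(-2\pi i)^{-\dim\fa}\,F_P(y)\Eu_P(y)\,\e(-K(y,\beta))\,dy .
\]
\end{lemma}

\begin{proof}
Define $z=z(y)$ on $\ft_\C$ near zero by $s(u^1+z)=u^1+y$. This map commutes with $W_H$. On $\fa$ we have $\sigma=\sigma_1+z$.

Every lift of $P$ comes from a lift to $\tilde L$, since $\pi_1(L)\to\pi_1(H)$ is onto. It therefore gives an abelian point $(u^1,v)$, the translate by $\sigma_1$ of an abelian point of $\rho$. The lift of $c_j$ is $L$-conjugate to $\e(v_j)$, and
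\begin{equation}\label{betas}
v_1+v_2+v_3-u^1-\beta\in\fs .
\end{equation}
For $y\in\fa$, the value of an invariant function on the lift of $c_j$ is thus its value at $(v_j,y)$. We treat the three factors of $\omega_\rho$ in turn.

First, put
\begin{align*}
f_0(y)&=\Phi_0(u^1+z)\,\e(-K(y,u^1)),\\
f_j(x,y)&=\Phi_j(u^1+z,x+z/r_j)\,\e(K(y,x)).
\end{align*}
For $q\in Q_H$ we have $K(u^1,q)\in\Z$, hence $\Pi_q(u^1+z)=\e(K(y,q))$. Also $wu^1-u^1\in Q_H$ for $w\in W_H$. By \eqref{factors}, $f_0$ is $W_H$-invariant and $f_j$ has the symmetry \eqref{ginv}. By \eqref{betas},
\[
\Phi_\rho(\sigma_1+z)=f_0(y)\prod_jf_j(v_j,y)\,\e(-K(y,\beta)),\qquad y\in\fa .
\]

Next, \eqref{betas} shows that $\chi(\fh_\xi)$ is the sum of the $\chi_\alpha$ over the roots of $H$ with $\alpha|_\fa=\xi$. So \eqref{g} gives
\begin{equation}\label{Vloc}
\V_\rho(\sigma_1+z)=(-2\pi i)^{\dim\ft-\dim\fa}(-1)^{N_H}\,\frac{\prod_jg_j(v_j,z)}{g_0(z)}\,\Eu_P(z).
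\end{equation}
The quotient is admissible by \eqref{ginv}. Here $g_0(z(0))\neq0$, because $s$ preserves the reflection hyperplanes.

Finally, for $\alpha\in R_H$ the function $\epsilon_\alpha=\alpha(z)/\alpha(y)$ is holomorphic and nonzero. Since $\epsilon_\alpha=\epsilon_{-\alpha}$, the family
\[
J=\det(dz/dy)\prod_{\alpha\in R_H}\epsilon_\alpha^{\chi_\alpha}
\]
is admissible, as in \eqref{sign}. At a point $y\in\fa$, the differential $dz/dy$ commutes with $W_L$. By Schur's lemma it preserves $\fa_\C$ and acts by a scalar on the Cartan subalgebra of each simple factor of $L$. This scalar equals $\epsilon_\alpha$ for the roots of that factor. Its total exponent in $J$ is $\chi$ of the factor, which is zero by \eqref{chil}. Hence $\Eu_P(z)\,dz=J\Eu_P(y)\,dy$ on $\fa$.
\end{proof}

\subsection{End of the proof}
Near $x=\sigma_1$, the prescription $x-i0x$ is the same as $y-i0\beta$. Suppose that $D(u^1)=0$. Then $H$ is non-abelian. The sum defining $I$ converges absolutely, so we may group its terms by types. By Lemma \ref{local} and Proposition \ref{cancel}, $I$ vanishes near $u^1$.

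Suppose that $D(u^1)\neq0$, so that $H=T$. The configurations are then the abelian points $(u^1,v)$, modulo translations of the $v_j$ by elements of $\Lambda$ with sum zero. They are obtained by choosing $n_j\in\Lambda/r_j\Lambda$ and then adding any $\lambda\in\Lambda$ to $v_1$. For $\phi$ supported in the regular set, Lemma \ref{sym}(ii) gives
\[
I(\phi)=\frac1{|W|}\int_{s\in\ft/\Lambda}\phi(s)\sum_{n_j}(\V\Phi)(u,v)
\sum_{\lambda\in\Lambda}\e\bigl(-K(s,\lambda)-\zeta(\lambda)-\varrho(\lambda)\bigr)\,du .
\]
Here $du=d(Ks)/\det\W''$, where $d(Ks)$ gives the dual lattice $\Lambda^*$ covolume one. The sum over $\lambda$ is a sum of delta functions, and those in the regular set lie at the points \eqref{linear}. Therefore $I(\varphi\circ s^{-1})=Z$, and part (i) is proved.

The Bethe equations are algebraic in $\e(u)$ and the $\e(\nu_a)$. By (i), the variety of roots has finite nondegenerate fibers over a nonempty open set of the parameters $\e(\nu_a)$. It is thus a finite covering with nondegenerate fibers over a dense Zariski open set. So $Z$ is holomorphic in the masses outside a proper analytic subset, and (ii) follows.

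In (iii), the condition $\im(e^{i\vartheta}\nu_a)>0$ keeps the poles of $\Psi$ off the contour. By Lemma \ref{chiral}, the logarithm of the modulus of the integrand is at most
\[
-c\Bigl(|x|^2-\sum_\mu\mu(x)_+^2\Bigr)+O(|x|),
\]
locally uniformly in the masses. The integrals are therefore holomorphic on this convex domain, and \eqref{id} extends to it. \qed

\section{Poisson summation}\label{spoisson}

In this section we prove Proposition \ref{cancel}, together with a stronger statement for simply connected groups.

Let $H\neq1$ be compact and simply connected. The symbols $T,W,Q,D,\varrho$ now refer to $H$. Let $n$ be its rank, $N$ the number of its positive roots, and $\Delta$ their product. We identify $\ft$ with its dual, so that $Q^*$ is the weight lattice.

A type is now a triple of conjugacy classes $C_j\ni\e(a_j)$. The centralizer $Z_j$ of $\e(a_j)$ is connected. Let $W_j$ be its Weyl group and $N_j$ the number of its positive roots, and let $\Delta_j=\Delta_{a_j}$. For all configurations of this type, \eqref{chisum} gives
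\[
\chi:=\chi(\fh_\C)=n-N+N_1+N_2+N_3 .
\]
A $W_j$-invariant polynomial $f_j$ on $\ft$ defines an invariant function with $f_j(\e(a_j),y)=f_j(y)$. We set
\[
A_j(y)=\frac1{|W_j|}\sum_{w\in W}\sgn(w)\,(\Delta_jf_j)(wy)\,\e(-(wy,a_j)).
\]

\begin{thm}\label{poisson}
For every $W$-invariant Schwartz function $\phi$ on $\ft$,
\begin{equation}\label{P}
\sum_P\Theta_P\Bigl(\phi\prod_jf_j(c_j,\cdot)\Bigr)
=\frac{(-1)^N(-2\pi i)^{-n}}{|W|(\vol T)^2}
\sum_{\substack{\lambda\in Q^*\\ \Delta(\lambda)\neq0}}\phi(\lambda)\,\frac{A_1A_2A_3}{\Delta}(\lambda),
\end{equation}
where $P$ runs over the conjugacy classes of configurations of the given type.
\end{thm}

We prove Theorem \ref{poisson} and Proposition \ref{cancel} together, by induction on the semisimple rank.

\subsection{The theorem implies the proposition}
Let $H$ be as in Proposition \ref{cancel}, and write $\tilde H=H'\times\mathfrak z$ with $H'$ compact and simply connected. Fix a triple of classes representing the type. Every configuration $P$ of this type has the same finite number $b$ of lifts in these classes. The $Z_P$-orbit of a lift $\tilde P$ has $|W_P|/|W_{\tilde P}|$ elements, where stabilizers are taken in $H$. Hence the sum over $P$ is $1/b$ times the corresponding sum over classes of lifts.

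The lifts are the configurations of one type in $H'$, with fixed components in $\mathfrak z$. The measure $dy/|W_{\tilde P}|$ is the Riemannian measure on $\fa$ divided by the volume of its normalizer in $Z_{\tilde P}$. This normalizer contains the center of $H$. Passing from $H$ to $H'$ thus changes all the weights by one constant.

By Chevalley's theorem, a smooth function on $\ft$ is a combination of finitely many polynomials with smooth $W$-invariant coefficients. (The coefficients are given by divided differences.) Averaging over $W_j$ and absorbing the coefficients into $\phi$, we may assume that the $f_j$ are polynomials. Integration over $\mathfrak z$ now leaves a finite sum of expressions like the left-hand side of \eqref{P} for $H'$, with test functions supported near zero. They vanish, since there is no regular weight near zero.

\subsection{Away from the origin}
Denote the two sides of \eqref{P} by $\Theta(\phi)$ and $\Theta_0(\phi)$. By Lemma \ref{decay} they are tempered distributions. Let $y_0\neq0$, and let $L$ be its centralizer. By \ref{descent}, $\Theta$ is given near $y_0$ by a sum over configurations in $L$.

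Let $y_0$ be regular. The configurations in $T$ have $c_j=\e(w_ja_j)$ with $w_j\in W/W_j$, and $\beta\in\sum w_ja_j+Q$. By \eqref{sign} with $u=0$,
\[
\Eu_P(y)=\frac{(-1)^N}{\Delta(y)}\prod_j\sgn(w_j)\,\Delta_j(w_j^{-1}y).
\]
The ordinary Poisson formula for $Q$ gives $\Theta=\Theta_0$ near $y_0$.

Let $y_0$ be singular. Let $\mathfrak n$ be the sum of the root spaces with $\alpha(y_0)>0$. By \eqref{chisum}, the functions $\Eu_P$ for $H$ and for $L$ differ by the factor
\[
(-1)^{\chi(\bar{\mathfrak n})}\,\frac{\prod_j\det(y\mid\mathfrak n^{c_j})}{\det(y\mid\mathfrak n)} .
\]
Both $\chi(\bar{\mathfrak n})$ and $(y_0,\beta)$ depend only on the type of $P$ in $L$. After the translation by $y_0$, we thus have an admissible family for the non-abelian group $L$, of smaller semisimple rank. By the induction hypothesis, $\Theta=0=\Theta_0$ near $y_0$.

So $\Theta-\Theta_0$ is supported at the origin.

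\subsection{Scaling}
We may assume that the $f_j$ are homogeneous. Put $d=\chi+\sum\deg f_j$. Let $\hat\phi$ have compact support, and let $\phi_\epsilon(y)=\phi(\epsilon y)$. Then $(\Theta-\Theta_0)(\phi_\epsilon)$ is a polynomial in $\epsilon$. It suffices to show that this polynomial vanishes, because such $\phi$ realize all finite invariant jets at zero.

For small $\epsilon$, Lemma \ref{decay} shows that only the configurations with $\beta=0$ contribute to $\Theta(\phi_\epsilon)$. For these,
\begin{equation}\label{dimZ}
\chi=\dim Z_P
\end{equation}
by \eqref{rigid}, and $\Eu_P$ has degree $\chi-\dim\fa$ by \eqref{chil}. Hence $\Theta(\phi_\epsilon)$ is a constant times $\epsilon^{-d}$.

\begin{lemma}\label{powers}
For small $\epsilon>0$, $\Theta_0(\phi_\epsilon)$ is a Laurent polynomial in $\epsilon$ with exponents at most $-d$.
\end{lemma}

\begin{proof}
The $A_j$ are anti-invariant. So $A_1A_2A_3/\Delta$ is entire and vanishes on the walls. It has exponential type and polynomial growth on $\ft$. We may therefore sum over all $\lambda\in Q^*$ and apply the Poisson formula. By the Paley--Wiener theorem, only a fixed finite set of terms survives for $\epsilon\leq1$. Expanding the $A_j$, we get a finite combination of integrals
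\[
\int\phi(\epsilon y)\,\frac{g(y)}{\Delta(y-i0\varrho)}\,\e(-(y,x_0))\,dy,
\]
with $g$ homogeneous of degree $\sum(N_j+\deg f_j)$. Let $B(x)\,dx$ be the image of Lebesgue measure on $\R_+^N$ under $t\mapsto\sum t_\alpha\alpha$. The function $B$ is polynomial of degree at most $N-n$ on each cone of a finite fan. The integral is a constant times
\[
\epsilon^{-\deg g}\int B(\epsilon x-x_0)\,(g(\partial)\hat\phi)(x)\,dx .
\]
For small $\epsilon$ the last integral is a polynomial in $\epsilon$ of degree at most $N-n$. Finally, $N-n-\deg g=-d$.
\end{proof}

If $d>0$, the polynomial $(\Theta-\Theta_0)(\phi_\epsilon)$ has only negative exponents, so it is zero. Two cases remain: $\chi<0$, and $\chi=d=0$.

\subsection{The Frobenius formula}
For $F\in C^\infty(H)$, let $F^\natural$ be its average under conjugation, regarded as a function on $\ft$. The formula
\[
\delta_j(F)=\frac{(-i)^N}{|W_j|}\,(\Delta_jf_j)\Bigl(\frac{i\partial}{2\pi}\Bigr)(DF^\natural)\Big|_{a_j}
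\]
defines a central distribution supported on $C_j$. For $\lambda$ strictly dominant, let $\operatorname{ch}_\lambda$ be the irreducible character with highest weight $\lambda-\varrho$. Its degree is $d_\lambda=\Delta(\lambda)/\Delta(\varrho)$. Weyl's formula gives $\delta_j(\overline{\operatorname{ch}}_\lambda)=A_j(\lambda)$. The convolution $\delta=\delta_1*\delta_2*\delta_3$ therefore takes the value $A_1A_2A_3(\lambda)/d_\lambda^2$ on $\overline{\operatorname{ch}}_\lambda$. Thus
\begin{equation}\label{frob}
\Theta_0(\phi_\epsilon)=\frac{(-1)^N(-2\pi i)^{-n}}{(\vol T)^2\Delta(\varrho)}\,\delta(F_\epsilon),
\qquad F_\epsilon=\sum_\lambda\phi(\epsilon\lambda)\,d_\lambda\,\overline{\operatorname{ch}}_\lambda .
\end{equation}
The Poisson formula, applied to $DF_\epsilon$, shows that $F_\epsilon$ is supported within distance $O(\epsilon)$ of the identity. As $\epsilon\to0$, $F_\epsilon$ tends to $\phi(0)$ times the delta function for the Haar probability measure.

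Let $\chi<0$. By \eqref{dimZ} there is no configuration with $\beta=0$. So the identity is not in the set $C_1C_2C_3$, which supports $\delta$. Both $\Theta(\phi_\epsilon)$ and $\Theta_0(\phi_\epsilon)$ then vanish for small $\epsilon$.

Let $\chi=d=0$. We may take $f_j=1$. By Lemma \ref{powers}, the polynomial $(\Theta-\Theta_0)(\phi_\epsilon)$ is constant. By \eqref{dimZ}, the configurations with $\beta=0$ have finite stabilizers. We must show that
\begin{equation}\label{mass}
\lim_{\epsilon\to0}\Theta_0(\phi_\epsilon)=\phi(0)\sum_{P:\,\beta=0}\frac1{|Z_P|}.
\end{equation}
This is the zero-dimensional case of Witten's volume formula, cf.\ \cite{AMW}. We give the computation, since the constant matters.

Let $E_j$ be the orthogonal complement of $\fh^{c_j}$, and $D_j=|\det(1-\Ad c_j\mid E_j)|^{1/2}$. The leading term of $D(a_j+x)$ is $(2\pi)^{N_j}D_j\Delta_j(x)$. We use the standard formulae
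\[
\Delta(\partial)\Delta=|W|\,\Delta(\varrho),\qquad\Delta(\varrho)=(2\pi)^{-N}\frac{\vol T}{\vol H},
\]
for $H$ and for the $Z_j$. They show that $\delta_j$ is the invariant probability measure on $C_j$, multiplied by
\[
(-i)^{N-N_j}(2\pi)^{-N_j}D_j\,\frac{\vol T}{\vol Z_j}.
\]
Since $\sum N_j=N-n$, the powers of $i$ and $2\pi$ in \eqref{frob} cancel. We obtain
\begin{equation}\label{dens}
\Theta_0(\phi_\epsilon)=\vol H\prod_j\frac{D_j}{\vol Z_j}\cdot p(F_\epsilon),
\end{equation}
where $p$ is the law of the product of independent uniform elements of the $C_j$.

Consider the product map $\prod_jH/Z_j\to H$ at a point with $c_1c_2c_3=1$. Write $c_j$ for $\Ad c_j$, and put $b_j=c_1\cdots c_{j-1}$. The tangent space is $E=\bigoplus E_j$. The orbit map and the product map have differentials
\[
\fh\xrightarrow{\ d_0\ }E\xrightarrow{\ d_1\ }\fh,\qquad d_1(x_1,x_2,x_3)=\sum_jb_j(1-c_j)x_j ,
\]
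where $d_0$ consists of the three orthogonal projections. Both $d_0$ and $d_1^*$ are injective, because $Z_P$ is finite. Also $d_1d_0=0$, and $\dim E=2\dim\fh$ because $\chi=0$. So the sequence is short exact. In particular the identity is a regular value, and $p$ has a smooth density near it.

Let $J_0=\det(d_0^*d_0)^{1/2}$ and $J_1=\det(d_1d_1^*)^{1/2}$. The orbit of $P$ has volume $J_0\vol H/|Z_P|$. By the coarea formula, the density of $p$ at the identity is
\[
\frac{\prod_j\vol Z_j}{\vol H}\sum_{P:\,\beta=0}\frac{J_0}{J_1|Z_P|}.
\]
In view of \eqref{dens}, formula \eqref{mass} follows if $J_1/J_0=D_1D_2D_3$.

To prove this, define $M:E\to E$ by
\[
(Mx)_k=(1-c_k^{-1})\Bigl(x_k+b_k^{-1}\sum_{j<k}b_j(1-c_j)x_j\Bigr).
\]
It is block triangular, so $|\det M|=(D_1D_2D_3)^2$. Telescoping sums give
\[
Md_0=d_1^*,\qquad d_0^*M=-d_1 .
\]
By the first identity, $M$ maps the image of $d_0$ onto the image of $d_1^*$ and multiplies volumes by $J_1/J_0$. By the second, the induced map of the quotients also multiplies volumes by $J_1/J_0$. Hence $|\det M|=(J_1/J_0)^2$, as required.

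This proves Theorem \ref{poisson} and Proposition \ref{cancel}. \qed

\end{document}
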